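\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{\bf Common bases and \\ the toric ideal of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Suppose that two subsets of a matroid differ in one element and that each is
a disjoint union of bases. Laso\'n conjectured that they have partitions
with a basis in common. This would imply White's conjecture that toric
ideals of matroids are generated by quadrics. We disprove Laso\'n's
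conjecture. For two bases it first fails in rank four, and it can fail by a
constant fraction of the rank. A version for non-skew sets is true in every
matroid. It yields a criterion that excludes minimal generators of degree at
least three from a given multidegree. White's conjecture itself is not
settled here.
\end{abstract}

\section{Introduction}

The toric ideal of a matroid records the ways in which a multiset can be
split into bases. Let $M$ be a matroid of rank $r$ on a set $E$, and let $K$
be a field. The ideal $I_M$ is the kernel of the map
\begin{equation*}
K[\,y_B : B \hbox{ a basis of } M\,] \,\rightarrow\, K[\,t_e : e \in E\,]\,,
\quad y_B \,\mapsto\, \prod_{e \in B} t_e .
\end{equation*}
It is homogeneous for the resulting $\mathbb{Z}^E$-grading. White \cite{Wh}
conjectured in 1980 that $I_M$ is generated by quadrics. This is known for
graphic matroids \cite{Bl}, transversal matroids \cite{Co}, strongly base
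orderable matroids \cite{LM}, paving matroids \cite{Bo, YY}, certain frame
matroids \cite{McG}, and in rank three \cite{Ka}. For arbitrary matroids it
holds up to saturation \cite{LM}, and in degrees that are large compared to
the rank \cite{Las}. Two stronger forms have recently been refuted. The ideal
need not have a quadratic Gr\"obner basis \cite{BCLLM, DFMR}, and it need not
be generated by the binomials of symmetric exchanges \cite{Lar}.

Laso\'n proposed to reach White's conjecture through the following
statement \cite[Conjecture 13]{Las}; see also \cite[\S 10]{Mi}.

\begin{conj} \label{conj:lason}
Let $m \geq 2$, and let $M$ be a matroid of rank $r$ on a set $E$ of size
$mr+1$. If $E \backslash \{x\}$ and $E \backslash \{y\}$ can both be
partitioned into $m$ bases, then they have such partitions that share a basis.
\end{conj}

He proved this for $m \geq 2^{r-1}+1$. The case $m=2$ is the one needed to
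exclude cubic generators of $I_M$. Laso\'n reports that Seymour and White
studied it in the 1980s without resolving it.

Section 2 settles that case in the negative. We construct binary matroids of
rank $3n+1$ in which every basis of a partition of $E \backslash \{x\}$ has
symmetric difference of size at least $n$ with every basis of a partition of
$E \backslash \{y\}$. The first of them has nine elements, and we show that no
counterexample with $m=2$ is smaller.

Section 3 identifies a form of the conjecture that does hold. One replaces
the two elements $x$ and $y$ by two sets that are not skew. No
representability is assumed, so the spans of these sets need not have a point
in common.

In Section 4 we apply this to partitions into $k \geq 3$ bases. We prove a
connectedness theorem for such partitions, under a hypothesis that can be
tested by matroid union. Under that hypothesis it also confirms Laso\'n's
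conjecture on the complementary basis graph \cite[Conjecture 12]{Las}.

Section 5 translates the result into a restriction on the multidegrees of
the minimal generators of $I_M$, valid for all matroids. This falls short of
White's conjecture, and we end by describing multidegrees that our method
does not reach.

We write $\rk$ and $\cl$ for rank and closure, and $S+e$ and $S-e$ for
$S \cup \{e\}$ and $S \backslash \{e\}$. For the basic notions we refer to
\cite{Ox}.

\section{On a conjecture of Laso\'n}

The following theorem disproves Conjecture \ref{conj:lason}. It also rules
out the weaker version in which the two bases may differ in a bounded number
of elements.

\begin{thm} \label{thm:counter}
For every $n \geq 1$ there is a binary matroid of rank $r = 3n+1$ on a set
$E$ of size $2r+1$, with elements $x,y \in E$, such that:
\begin{enumerate}
\item Both $E-x$ and $E-y$ can be partitioned into two bases.
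\item If $B$ occurs in such a partition of $E-x$, and $B'$ occurs in such a
partition of $E-y$, then the symmetric difference of $B$ and $B'$ has at
least $n$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
Take the vector space over $\mathbb{F}_2$ whose basis consists of a vector
$p_0$ and vectors $a_{ji}$ for $1 \leq j \leq n$ and $1 \leq i \leq 3$. Set
\begin{equation*}
p_j \,=\, a_{j1} + a_{j2} + a_{j3} \qquad \hbox{and} \qquad
b_{ji} \,=\, a_{ji} + p_{j-1}.
\end{equation*}
The {\em block} $G_j$ consists of the three {\em pairs} $\{a_{ji}, b_{ji}\}$.
The set $E$ is the union of the $n$ blocks, one element $x$ represented by
$p_0$, and two parallel elements $y, y'$ represented by $p_n$. Thus
$|E| = 6n+3 = 2r+1$.

The set $E-y$ is the union of $\{x\} \cup \{a_{ji}\}$ and
$\{y'\} \cup \{b_{ji}\}$. The first is a basis by construction. The second
spans all $p_j$, because $b_{j1}+b_{j2}+b_{j3} = p_j + p_{j-1}$. Hence it
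spans all $a_{ji}$, and it is a basis too. The set $E-x$ is the union of
\begin{equation*}
\{y\} \,\cup\, \bigcup_{j=1}^n \{a_{j1}, b_{j1}, a_{j2}\}
\qquad \hbox{and} \qquad
\{y'\} \,\cup\, \bigcup_{j=1}^n \{b_{j2}, a_{j3}, b_{j3}\}.
\end{equation*}
Each of these spans $p_0,\ldots,p_n$ and two of the vectors
$a_{j1},a_{j2},a_{j3}$ for every $j$. So each is a basis. This proves the
first assertion.

We say that a partition {\em folds} $G_j$ if each of its two parts contains
one of the pairs of $G_j$. The second assertion rests on two claims.

\smallskip

\noindent Claim 1: {\em Every partition of $E-x$ into two bases folds every
block.}

\noindent Claim 2: {\em No partition of $E-y$ into two bases folds any block.}

\smallskip

For $0 \leq j \leq n$ let $R_j = G_{j+1} \cup \cdots \cup G_n \cup \{y,y'\}$.
The span of $R_j$ has a basis consisting of $p_j$ and the $a_{li}$ with
$l > j$. Hence $\rk(R_j) = 3(n-j)+1$ and $|R_j| = 2 \rk(R_j)$. Each part of a
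partition of $E-x$ into two bases must therefore contain a basis of every
$R_j$. It follows that each part has exactly three elements in $G_j$, and
that these three elements are independent modulo $p_j$.

If one part contains a pair of $G_j$ then it misses another pair, and $G_j$
is folded. Otherwise both parts meet each pair once. The three vectors
$b_{ji}$ are divided between the two parts, so one part receives an even
number of them. The three elements of that part in $G_j$ then add up to
$p_j$. This is impossible, and Claim 1 follows.

Now suppose that a partition of $E-y$ into two bases folds $G_j$. The set
$L = \{x\} \cup G_1 \cup \cdots \cup G_{j-1}$ has rank $3(j-1)+1$ and it spans
$p_{j-1}$. Each part also spans $p_{j-1}$ by a pair in $G_j$, so its elements
in $L$ cannot span $p_{j-1}$. Each part thus has at most $3(j-1)$ elements in
$L$. Since $|L| = 6(j-1)+1$, this is a contradiction, and Claim 2 follows.

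Whether a partition folds $G_j$ is determined by the intersection of either
part with $G_j$. Hence $B \cap G_j \neq B' \cap G_j$ for $j = 1,\ldots,n$.
\end{proof}

\begin{example} \label{ex:nine}
For $n=1$ the matroid is given by the columns of
\begin{equation*}
\bordermatrix{ & a_1 & b_1 & a_2 & b_2 & a_3 & b_3 & x & y & y' \cr
 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 1 & 1 \cr
 & 0 & 0 & 1 & 1 & 0 & 0 & 0 & 1 & 1 \cr
 & 0 & 0 & 0 & 0 & 1 & 1 & 0 & 1 & 1 \cr
 & 0 & 1 & 0 & 1 & 0 & 1 & 1 & 0 & 0 }.
\end{equation*}
Modulo $y$, the first six columns are the edges of the complete graph $K_4$,
and the pairs are its perfect matchings. A partition of $E-x$ splits $K_4$
into two Hamiltonian paths. A shared basis would consist of $y'$ and one of
these paths, so $x$ would have to complete the other path to a basis. But
that path contains a pair, and the pair already spans $x$. \qed
\end{example}

\begin{remark}
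A single block, with its $K_4$ symmetry, is also the building unit of
Larson's counterexample to the symmetric exchange conjecture
\cite[\S 1]{Lar}. His matroid has rank nine and consists of three blocks
arranged in a cycle. \qed
\end{remark}

To show that Example \ref{ex:nine} is as small as possible, we introduce
notation that will be used throughout. Fix $m \geq 2$ and consider the
submodular function
\begin{equation*}
f(S) \,\,=\,\, m \cdot \rk(S) - |S| .
\end{equation*}
The {\em matroid union theorem} \cite[Chapter 42]{Sch} states that a set $S$
is a union of sets that are independent in matroids $M_1, \ldots, M_m$,
respectively, if and only if $|S'| \leq \sum_i \rk_{M_i}(S')$ for all
$S' \subseteq S$. In particular, $S$ is a union of $m$ independent sets of $M$
if and only if $f \geq 0$ on all subsets of $S$. In that case the subsets of
$S$ on which $f$ vanishes are closed under union. The largest one is the
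{\em core} $T(S)$. We call $S$ {\em sparse} if $f \geq 1$ on all its non-empty
subsets.

Let $Z$ be a union of $m$ independent sets with $|Z| = mr-1$. Any partition
of $Z$ into $m$ independent sets has the form
\begin{equation} \label{eqn:near}
Z \,\,=\,\, I \sqcup B_2 \sqcup \cdots \sqcup B_m ,
\end{equation}
where the $B_i$ are bases and $|I| = r-1$. The hyperplanes $\cl(I)$ that
arise in this way are called {\em admissible} for $Z$. If
$x,y \notin Z$ both lie outside an admissible hyperplane, then $Z+x$ and
$Z+y$ have partitions into bases that share $B_2,\ldots,B_m$.

\begin{prop}
Conjecture \ref{conj:lason} holds for $m=2$ and $r \leq 3$.
\end{prop}

\begin{proof}
Let $x \neq y$ and $Z = E \backslash \{x,y\}$. We seek an admissible
hyperplane that avoids $x$ and $y$. Neither element is spanned by $T = T(Z)$,
since $f(T+x)$ and $f(T+y)$ are non-negative. The core is a disjoint union of
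two bases of $M|T$, so a solution in $M/T$ gives one in $M$. After contracting
$T$, we may assume that $Z$ is sparse and that $x$ and $y$ are not loops.

The case $r=1$ is trivial. For $r=2$ the set $Z$ consists of three distinct
points. Each is an admissible hyperplane, and one of them avoids $x$ and $y$.

For $r=3$ we have five distinct points, no four of them collinear. Two of
them span an admissible line whenever the other three are not collinear.
According as $Z$ has zero, one or two collinear triples, there are $10$, $7$
or $6$ admissible lines, and a point lies on at most $4$, $3$ or $3$ of them.
This settles the first two cases. In the third case, the points on three
admissible lines are the four points of $Z$ that are not common to both
triples. Any two of these share an admissible line, so $x$ and $y$ together
lie on at most five of the six.
\end{proof}

\section{Skew sets}

Two sets $P$ and $Q$ are {\em skew modulo} $S$ if the non-negative integer
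\begin{equation*}
\kappa(S) \,\,=\,\, \rk(S \cup P) + \rk(S \cup Q) - \rk(S \cup P \cup Q) - \rk(S)
\end{equation*}
is zero. In the matroids of Theorem \ref{thm:counter}, every admissible
hyperplane contains $x$ or $y$. The aim of this section is to show that only
skew sets can behave in this way.

\begin{thm} \label{thm:skew}
Let $M$ be any matroid of rank $r$, and let $Z$ be a union of $m$ independent
sets with $|Z| = mr-1$. If every hyperplane that is admissible for $Z$
contains $P$ or contains $Q$, then $P$ and $Q$ are skew modulo $T(Z)$.
\end{thm}

For a representable matroid one could take a vector in the intersection of
the two spans and look for an admissible hyperplane that avoids it. In
general no such point can be added, as the V\'amos matroid shows. We descend
along a flag of flats instead. The next lemma supplies one step of that flag.

\begin{lem} \label{lem:step}
Fix a partition (\ref{eqn:near}), let $T = T(Z)$, and suppose that
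$I \cap T \subsetneq J \subseteq I$. There are an element
$i \in J \backslash T$ and an admissible hyperplane that contains $J-i$ but
does not contain $i$.
\end{lem}

\begin{proof}
Since $f(T) = 0$, each part of (\ref{eqn:near}) meets $T$ in a basis of $M|T$.
We regard $M/J$ as a matroid on $E$ in which the elements of $J$ are loops.
We apply the matroid union theorem to $M/J$ and $m-1$ copies of $M$. The sum
of their rank functions is
\begin{equation*}
\rho(S) \,\,=\,\, \rk(S \cup J) - |J| + (m-1) \rk(S).
\end{equation*}
The partition (\ref{eqn:near}) shows that $|S| \leq \rho(S)$ for all
$S \subseteq Z \backslash J$. The sets for which equality holds are closed
under union. Let $S_0$ be the largest of them. The set $T \backslash I$
satisfies equality, and it spans $T$ because $m \geq 2$. Hence
$T \subseteq \cl(S_0)$.

If $J \subseteq \cl(S_0)$ then $|S_0| = m \rk(S_0) - |J|$, which says that
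$f(S_0 \cup J) = 0$. This would force $J \subseteq T$, contrary to our
hypothesis. So there is an element $i \in J \backslash \cl(S_0)$, and it does
not lie in $T$.

We have $|S|+1 \leq \rho(S+i)$ for every $S \subseteq Z \backslash J$.
Indeed, either $|S| < \rho(S)$, or $S \subseteq S_0$ and then
$\rk(S+i) > \rk(S)$. The matroid union theorem therefore gives a partition
\begin{equation*}
(Z \backslash J) + i \,\,=\,\, A \sqcup B_2' \sqcup \cdots \sqcup B_m'
\end{equation*}
with $A$ independent in $M/J$ and each $B'_l$ independent in $M$. The left
side has $mr - |J|$ elements. Hence $A \sqcup J$ and all $B'_l$ are bases of
$M$. Now $Z$ is the disjoint union of $A \cup (J-i)$ and the $B'_l$, and the
closure of $A \cup (J-i)$ is the required hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Fix a partition (\ref{eqn:near}) and write $T = T(Z)$. We have
$\kappa(I) = 0$ because $\cl(I)$ contains $P$ or $Q$. Choose $J$ minimal
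subject to $I \cap T \subseteq J \subseteq I$ and $\kappa(J) = 0$. If
$J = I \cap T$ then $J$ spans $T$, and we are done.

Otherwise take the element $i$ and the hyperplane given by Lemma
\ref{lem:step}, and put $J' = J-i$. By symmetry we may assume that the
hyperplane contains $P$. Then $i \notin \cl(J' \cup P)$, so adding $i$ raises
both $\rk(J')$ and $\rk(J' \cup P)$ by one. Consequently
$\kappa(J) - \kappa(J')$ equals
\begin{equation*}
\bigl[\, \rk(J \cup Q) - \rk(J' \cup Q) \,\bigr] \,-\,
\bigl[\, \rk(J \cup P \cup Q) - \rk(J' \cup P \cup Q) \,\bigr].
\end{equation*}
This is non-negative by submodularity. Hence $\kappa(J') = 0$, which
contradicts the choice of $J$.
\end{proof}

We obtain the following corrected form of Conjecture \ref{conj:lason}. Its
conclusion provides $m-1$ common bases.

\begin{cor}
Let $Z$ be as in Theorem \ref{thm:skew}, and suppose that
$P,Q \subseteq E \backslash Z$ are not skew modulo $T(Z)$. Then there are
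$x \in P$ and $y \in Q$ such that $Z+x$ and $Z+y$ have partitions into $m$
bases that share $m-1$ of them.
\end{cor}

\begin{proof}
Some admissible hyperplane contains neither $P$ nor $Q$. Choose $x$ and $y$
outside it.
\end{proof}

\section{Sparse complements}

In this section $E$ is a disjoint union of $k = m+1 \geq 3$ bases of $M$, and
$r \geq 1$. By a {\em partition} we now mean a partition of $E$ into bases.
As in \cite{Las}, a basis is {\em complementary} if it occurs in a partition.
We call two complementary bases $C$ and $C'$ {\em neighbors} if
$|C \backslash C'| = 1$ and there are partitions
\begin{equation} \label{eqn:neighbors}
(C, A, B_2, \ldots, B_m) \qquad \hbox{and} \qquad (C', A', B_2, \ldots, B_m).
\end{equation}
These two partitions differ by one symmetric exchange. The connected
components of the neighbor relation are called {\em classes}.

\begin{thm} \label{thm:connected}
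Suppose that $E-e$ is the disjoint union of a basis and a sparse set, for
every $e \in E$. Then all complementary bases lie in one class.
\end{thm}

The proof takes a basis in one class that is as close as possible to another
class, and it studies the moves that preserve this distance. Theorem
\ref{thm:skew} enters through the following lemma, which guarantees a supply
of moves.

\begin{lem} \label{lem:star}
Let $\cK$ be a class, let $Z \subset E$ have $mr-1$ elements, and set
\begin{equation*}
P \,\,=\,\, \{\, c \in E \backslash Z \,:\, E \backslash (Z+c) \in \cK \,\}.
\end{equation*}
Then every $y \in P$ lies in the closure of $T(Z) \cup (P-y)$.
\end{lem}

\begin{proof}
We may assume that $P \neq \emptyset$. Then $Z$ is a union of $m$ independent
sets, and $E \backslash Z$ is a spanning set of size $r+1$. Its unique circuit
$\Gamma$ contains $P$. Put $Q = \Gamma \backslash P$ and $T = T(Z)$.

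Consider any decomposition (\ref{eqn:near}) of $Z$. Each
$c \in \Gamma \backslash \cl(I)$ gives a partition
$(E \backslash (Z+c), I+c, B_2, \ldots, B_m)$, and the first members of these
partitions are pairwise neighbors. Hence $\Gamma \backslash \cl(I)$ is
contained in $P$ or in $Q$. In other words, every admissible hyperplane
contains $Q$ or $P$. By Theorem \ref{thm:skew}, and since $\Gamma$ is a
circuit,
\begin{align*}
\rk(T \cup P) + \rk(T \cup Q) - \rk(T) \,&=\, \rk(T \cup (P-y) \cup Q) \\
 &\leq\, \rk(T \cup (P-y)) + \rk(T \cup Q) - \rk(T).
\end{align*}
Thus $\rk(T \cup P) = \rk(T \cup (P-y))$.
\end{proof}

We isolate this property in a form that survives contraction. Let $Z$ be a
subset of an arbitrary matroid. A non-empty family $\cY$ of non-empty sets,
all disjoint from $Z$, is {\em closed over} $Z$ if each $Y \in \cY$ satisfies
two conditions. First, $Z \cup Y$ is a disjoint union of $m$ bases. Second,
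every $y \in Y$ lies in the closure of
\begin{equation*}
T\bigl(Z \cup (Y-y)\bigr) \,\cup\, \{\, c \notin Y \,:\, Y-y+c \in \cY \,\}.
\end{equation*}
Lemma \ref{lem:star} says that, for any class $\cK$ and any $Z$ with
$|Z| < mr$, the family
\begin{equation*}
\cY(\cK, Z) \,\,=\,\,
\{\, Y \subseteq E \backslash Z \,:\, E \backslash (Z \cup Y) \in \cK \,\}
\end{equation*}
is either empty or closed over $Z$.

\begin{lem} \label{lem:dependent}
In any matroid, if $\cY$ is closed over a sparse set $Z$, then the union $S$
of the members of $\cY$ is dependent.
\end{lem}

\begin{proof}
All members of $\cY$ have the same size $s$, and we use induction on $s$. If
$s=1$ then every $y \in S$ lies in $\cl(S-y)$, because $T(Z) = \emptyset$.
Let $s \geq 2$, and suppose that $S$ is independent.

For $c \in S$ put $F_c = T(Z+c)$. Since $f(F_c) = 0$, the function $f$ of the
contraction $M/F_c$ is $S' \mapsto f(S' \cup F_c)$. Hence
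$(Z+c) \backslash F_c$ is sparse in $M/F_c$. For the same reason, if a union
of $m$ independent sets contains $Z+c$, then contracting $F_c$ simply removes
$F_c$ from its core. Likewise, a disjoint union of $m$ bases that contains
$F_c$ becomes a disjoint union of $m$ bases of $M/F_c$. It follows that
$\{Y-c : c \in Y \in \cY\}$ is closed over $(Z+c) \backslash F_c$ in $M/F_c$.
Its members contain no loops of $M/F_c$. By induction,
\begin{equation} \label{eqn:dep}
S \backslash \cl(F_c) \,\hbox{ is dependent in } M/F_c .
\end{equation}

In particular $F_c \neq \emptyset$. As $Z$ is sparse, $F_c$ contains $c$. The
set $Z_c = F_c - c$ is non-empty because $f(\{c\}) = m-1 > 0$. From
\begin{equation*}
1 \,\leq\, f(Z_c) \,=\, 1 - m \bigl( \rk(F_c) - \rk(Z_c) \bigr)
\end{equation*}
we see that $f(Z_c) = 1$ and $c \in \cl(Z_c)$.

Suppose that $Z_c$ and $Z_d$ intersect. Then $f(Z_c \cup Z_d) \leq 1$ by
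submodularity and sparsity, so $f$ vanishes on $(Z_c \cup Z_d) + c$. This
gives $Z_d \subseteq Z_c$, and by symmetry $Z_d = Z_c$. Next suppose that
$d \in S \cap \cl(Z_c)$. Then $f(Z_c + d) = 0$, so $Z_c \subseteq Z_d$, and
again $Z_d = Z_c$.

Let $Z_1, \ldots, Z_p$ be the distinct sets among the $Z_c$. We have shown
that they are pairwise disjoint and that the sets $S_i = S \cap \cl(Z_i)$
partition $S$. Since $\rk(S) = |S|$, statement (\ref{eqn:dep}) can be written
as
\begin{equation*}
\rk(S \cup Z_i) - \rk(S) \,\,\leq\,\, \rk(Z_i) - |S_i| - 1 .
\end{equation*}
We add the sets $Z_i$ to $S$ one at a time. Submodularity gives
\begin{equation*}
\rk(Z_1 \cup \cdots \cup Z_p) \,\,\leq\,\,
|S| + \sum_{i=1}^p \bigl( \rk(Z_i) - |S_i| - 1 \bigr)
\,\,=\,\, \sum_{i=1}^p \rk(Z_i) \,-\, p .
\end{equation*}
Therefore $f(Z_1 \cup \cdots \cup Z_p) \leq p - mp < 0$. This contradicts the
sparsity of $Z$.
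\end{proof}

We need one more classical fact \cite{Ed}; see also \cite[Chapter 48]{Sch}.
If $M$ has no loops then the sparse sets are the independent sets of a
matroid $\cL$ on $E$, whose rank function is
\begin{equation} \label{eqn:dilworth}
\rk_\cL(S) \,\,=\,\, \min \Bigl\{\, |S_0| + \sum_{i=1}^p \bigl( m \rk(S_i) - 1 \bigr) \Bigr\}.
\end{equation}
The minimum runs over all decompositions
$S = S_0 \sqcup S_1 \sqcup \cdots \sqcup S_p$ with $S_1,\ldots,S_p$
non-empty. For $m=2$ and $M$ graphic, $\cL$ is Laman's rigidity matroid. For
$m=2$ and general $M$ it is a case of the diagonal Dilworth truncation used by
Berget and Fink \cite{BF}.

\begin{proof}[Proof of Theorem \ref{thm:connected}]
A {\em frame} is a sparse set $W$ of size $mr-1$ whose complement spans $M$.
Frames exist by hypothesis. The complement of a frame $W$ contains a unique
circuit $\Gamma_W$, and its bases are the sets $E \backslash (W+c)$ with
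$c \in \Gamma_W$. All of these are complementary, since $f \geq 0$ on the
subsets of $W+c$. They lie in a single class. Indeed, by Lemma \ref{lem:star},
the elements $c$ that belong to any one class form a subset of $\Gamma_W$
that is empty or dependent. We refer to this class as the class of $W$.

Suppose there is more than one class. Then we can fix a class $\cK$ that
differs from the class of some frame. Consider all pairs $(W,C)$ in which $W$
is a frame whose class is not $\cK$, and $C \in \cK$. Such a pair is
{\em optimal} if $|W \backslash C|$ is as large as possible.

\smallskip

\noindent Claim: {\em Let $(W,C)$ be optimal, let $Z = W \backslash C$, and
let $c \in \Gamma_W$. Then $Z \neq W$, some $C' \in \cK$ is disjoint from
$Z+c$, and $Z+c$ is not sparse.}

\smallskip

If $Z = W$ then $C$ would lie in the class of $W$. Hence $|Z| \leq mr-2$. The
family $\cY(\cK,Z)$ is non-empty, and by optimality all its members are
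disjoint from $W$. By Lemma \ref{lem:dependent}, their union contains
$\Gamma_W$. So some member contains $c$, and this provides $C'$. The family
$\cY(\cK, Z+c)$ is thus closed over $Z+c$, and all its members lie in the
basis $E \backslash (W+c)$. A second use of Lemma \ref{lem:dependent} shows
that $Z+c$ is not sparse. The claim is proved.

Fix one optimal pair, and let $\Omega$ be the closure of its set $Z$ in the
matroid $\cL$. An element $e \in W \backslash Z$ lies outside $\Omega$,
because $W$ is sparse. Our hypothesis for this element $e$ gives a
decomposition $\Omega = Z^* \sqcup C^*$ with $Z^*$ sparse and $C^*$
independent in $M$.

Among the optimal pairs $(W,C)$ with $W \backslash C \subseteq \Omega$, now
choose one for which $Z = W \backslash C$ has the largest intersection with
$Z^*$. The set $Z$ is sparse and has $\rk_\cL(\Omega)$ elements, so it spans
$\Omega$ in $\cL$. By the claim, $\Gamma_W \subseteq \Omega$. A circuit of $M$
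cannot lie in $C^*$, so there is an element $c \in \Gamma_W \cap Z^*$. The set
$Z+c$ contains a circuit of $\cL$. That circuit cannot lie in $Z^*$, so it has
an element $z \in Z \backslash Z^*$.

The set $W' = W+c-z$ is sparse, and its complement contains the basis
$E \backslash (W+c)$. Hence $W'$ is a frame of the same class as $W$. For the
basis $C'$ in the claim, $W' \backslash C'$ contains $Z+c-z$, and by
optimality the two sets are equal. Thus $(W',C')$ is an optimal pair with
$W' \backslash C' \subseteq \Omega$, and $W' \backslash C'$ has more elements
in $Z^*$ than $Z$ does. This contradiction completes the proof.
\end{proof}

Two graphs on these objects appear in the literature. The vertices of
Blasiak's {\em $k$-base graph} \cite{Bl} are the partitions, and two of them
are adjacent if they share a basis. The vertices of the {\em complementary
basis graph} \cite{Las} are the complementary bases, and two of them are
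adjacent if they differ in one element.

\begin{cor} \label{cor:graphs}
If there is only one class, and in particular under the hypothesis of Theorem
\ref{thm:connected}, then the $k$-base graph and the complementary basis graph
are both connected.
\end{cor}

\begin{proof}
Neighbors differ in one element, which gives the second assertion. The
partitions that contain a given basis are pairwise adjacent, and the two
partitions in (\ref{eqn:neighbors}) share $B_2$. This gives the first.
\end{proof}

\section{Multidegrees of minimal generators}

We now return to the toric ideal of an arbitrary matroid $M$. Let
$w \in \mathbb{N}^E$ be the multidegree of a monomial
$y_{B_1} \cdots y_{B_k}$ with $k \geq 3$. Let $M_w$ be the matroid obtained
from $M$ by replacing each element $e$ with $w_e$ parallel copies. Its ground
set is a disjoint union of $k$ bases. In any matroid with this property, the
{\em slack} of a set $S$ is the non-negative integer
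\begin{equation*}
\delta(S) \,\,=\,\, k \cdot \rk(S) - |S| .
\end{equation*}
Choose a maximal chain $\emptyset = F_0 \subset F_1 \subset \cdots \subset F_l$
of sets of slack zero in $M_w$. We call the minors $(M_w|F_i)/F_{i-1}$ the
{\em factors} of $M_w$. Each factor is again a disjoint union of $k$ bases,
and all its proper non-empty subsets have positive slack.

\begin{thm} \label{thm:generators}
If $I_M$ has a minimal generator of degree $k \geq 3$ and multidegree $w$,
then some factor of $M_w$ contains $k+1$ pairwise disjoint flats of slack one.
\end{thm}

\begin{proof}
The ideal $I_M$ is spanned by differences of monomials of equal multidegree.
If two such monomials have a common variable then their difference is
generated in lower degree. Hence a minimal generator of multidegree $w$ can
exist only if the $k$-base graph of $M_w$ is disconnected. This is Blasiak's
reduction \cite{Bl}. By Corollary \ref{cor:graphs}, $M_w$ then has more than
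one class.

Every basis in a partition of $M_w$ meets each $F_i$ in a basis of $F_i$. So
an ordered partition of $M_w$ is the same as an ordered partition of each
factor, and a step between neighbors in one factor is such a step in $M_w$.
It follows that some factor has more than one class. We work in that factor.

By Theorem \ref{thm:connected}, the complement of some element $e$ is not a
union of a basis and a sparse set. Sparse sets have at most $mr-1$ elements,
where $r$ is now the rank of the factor. So this complement is not even a
union of an independent set and a sparse set. The matroid union theorem and
formula (\ref{eqn:dilworth}) give pairwise disjoint non-empty sets
$S_1, \ldots, S_p$, whose union $U$ avoids $e$, such that
\begin{equation*}
\sum_{i=1}^p \bigl( |S_i| - m \rk(S_i) + 1 \bigr) \,\,\geq\,\, \rk(U) + 1 .
\end{equation*}
We multiply by $k$ and substitute $k \rk(S) = |S| + \delta(S)$. The result is
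\begin{equation*}
\sum_{i=1}^p \bigl( k - m \,\delta(S_i) \bigr) \,\,\geq\,\, k + \delta(U)
\,\,\geq\,\, k+1 .
\end{equation*}
A term on the left equals $1$ if $\delta(S_i) = 1$, and it is negative if
$\delta(S_i) \geq 2$. So at least $k+1$ of the sets $S_i$ have slack one.
Each of them is a flat, for otherwise adding one element of its closure would
produce a proper subset of slack zero.
\end{proof}

\begin{cor}
Let $k \geq 3$, and suppose that
$\sum_{e \in F} w_e \leq k \cdot \rk(F) - 2$ for every flat $F$ of $M$ with
$0 < \rk(F) < r$. Then $I_M$ has no minimal generator of multidegree $w$.
\end{cor}

\begin{proof}
In $M_w$, every non-empty set of slack at most one is spanning, and so it
misses at most one element. Hence $M_w$ is its own only factor, and it has no
flat of slack one.
\end{proof}

Taking complements of bases identifies $I_M$ with the toric ideal of the dual
matroid $M^*$, and it replaces $w$ by $(k - w_e)_{e \in E}$. Theorem
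\ref{thm:generators} therefore imposes two conditions on each minimal
generator, one in $M$ and one in $M^*$.

\begin{remark}
Both conditions can hold at once, and this is why we do not obtain White's
conjecture. Let $k=3$, and suppose that $M$ has a circuit on which $w$ takes
the value $2$. A sparse set contains at most one element of each parallel
pair, so its complement contains a copy of that circuit. The hypothesis of
Theorem \ref{thm:connected} then fails for every $e$ outside the doubled
circuit. It fails in the dual as well if $M$ has a cocircuit on which $w$
takes the value $1$. Our argument says nothing about a factor that contains
both such a circuit and such a cocircuit. \qed
\end{remark}

\end{document}
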